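\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal A}

\title{The degree of a fewnomial map and the Cauchy--Binet formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bihan proved that, under a half-space condition, the topological degree of a fewnomial map on the positive orthant is determined by the oriented matroids of its exponents and coefficients at the vertices of the Newton polytope. We give a short proof of this theorem. The degree is that of any vector field which makes an acute angle with the dominant terms of the map, and the Cauchy--Binet formula provides a homotopy between the fields of two maps with the same oriented matroids. The proof uses no moment map, no triangulation and no generic or lexicographic choice. The same vector fields also give short proofs of Bihan's three formulas for the degree.
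\end{abstract}

\maketitle

\section*{Introduction}

Consider a \emph{fewnomial map}
\[
F\colon\R^n_{>0}\to\R^n,\qquad F(x)=\sum_{i=1}^NC_i\,x^{a_i},
\]
with coefficients $C_i\in\R^n$ and with a set of real exponents $\A=\{a_1,\dots,a_N\}$ whose convex hull $P\subset\R^n$ has dimension $n$. When the zero set of $F$ is compact, $\deg F$ denotes the Brouwer degree of $F$ on $\R^n_{>0}$ at $0$. It counts the positive zeros with signs.

Let $A$ and $C$ be the matrices with columns $(1,a_i)$ and $C_i$. For a matrix $M$, we write $M^\tau$ for the submatrix with the columns indexed by $\tau$, in increasing order. In $M^{\tau,i}$ these are followed by the column $i$. Faces and simplices are also regarded as sets of indices: for a face $G$ of $P$, $i\in G$ means $a_i\in G$. Throughout the paper we work under the half-space condition of Bihan \cite{Bi1}:
\begin{itemize}
\item[(H)] for each proper face $G$ of $P$, some $y_G\in\R^n$ satisfies $\langle C_i,y_G\rangle>0$ for all $i\in G$.
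\end{itemize}
It holds, for instance, when no maximal minor of $A$ or $C$ vanishes.

\subsection*{The invariance theorem}
Our purpose is to give a simple proof of the main structural theorem of \cite{Bi1}. As in that paper, the oriented matroid of a matrix means the list of the signs of its maximal minors.

\begin{introtheorem}[Oriented matroid invariance, \cite{Bi1}]\label{thm:inv}
Let $F$ and $F'$ be fewnomial maps in $n$ variables which satisfy (H), possibly with different numbers of monomials. Suppose that the vertices of their Newton polytopes are indexed by the same set $V$, and that
\[
\sign\det A^\sigma=\sign\det A'^{\sigma},\qquad \sign\det C^\tau=\sign\det C'^{\tau}
\]
for all $\sigma,\tau\subset V$ with $|\sigma|=n+1$ and $|\tau|=n$. Then $\deg F=\deg F'$.
\end{introtheorem}

\subsection*{Three formulas}
The three formulas of \cite{Bi1} are not needed for our proof of Theorem~\ref{thm:inv}, but they follow quickly from the same starting point. We prove them in their general form.

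\begin{introtheorem}[Newton polytope formula, \cite{Bi1}]\label{thm:newton}
Assume (H). Let $T$ be a triangulation of $\partial P$ with vertices in $\A$, and let $u\in\R^n$ avoid all the cones spanned by $n-1$ columns of $C$. Then
\[
\deg F=(-1)^n\sum_{\substack{\tau\in T,\ |\tau|=n\\ u\in\cone(C_i,\ i\in\tau)}}\sign\det C^\tau\cdot\sign\det A^{\tau,i_\tau},
\]
where $i_\tau$ is any index outside the facet containing $\tau$.
\end{introtheorem}

The other two formulas require the condition (U$_C$) that no maximal minor of $C$ vanishes. A set $\sigma$ of $n+1$ indices is then \emph{positively decorated} \cite{BSS} if the $C_i$, $i\in\sigma$, satisfy a linear relation with positive coefficients. Let $\widehat C$ be the matrix with columns $(1,C_i)$.

\begin{introtheorem}[Viro formula, \cite{Bi1}]\label{thm:viro}
Assume (H) and (U$_C$), and let $T$ be a triangulation of $P$ with vertices in $\A$. Then
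\[
\deg F=\sum_{\substack{\sigma\in T\\ \sigma\ \text{positively decorated}}}\sign\det A^\sigma\cdot\sign\det\widehat C^\sigma .
\]
\end{introtheorem}

Let $k=N-n-1\ge1$, and let the columns of the matrices $B$ and $D$ be bases of $\ker A$ and $\ker C$. We write $B_i$, $D_i$ for their rows, and $B_S$, $D_S$ for the submatrices with rows in $S$. Let $\Delta$ be the set of vectors of $\ker C$ with positive coordinates summing to $1$; this is a projective model of the Gale polyhedron of \cite{Bi1}. The vertices of $\overline\Delta$ are recorded by their vanishing coordinates. Thus $V(\Delta)$ is the family of the $k$-sets which are zero sets of nonnegative vectors of $\ker C$.

\begin{introtheorem}[Gale dual formula, \cite{Bi1}]\label{thm:gale}
Assume (H) and (U$_C$), and let $e\in\R^k$ avoid all the cones spanned by $k-1$ rows of $-B$. If $\Delta$ is empty, then $\deg F=0$. If not, then
\[
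\deg F=\pm\sum_{\substack{S\in V(\Delta)\\ e\in\cone(-B_i,\ i\in S)}}\sign\det B_S\cdot\sign\det(D_S;D_{i_S}),
\]
where $i_S$ is any index outside $S$, and the sign $\pm$ is determined by $B$ and $D$.
\end{introtheorem}

\subsection*{The method}
One cannot prove Theorem~\ref{thm:inv} just by moving the matrices while keeping the signs of their minors, because the realization space of an oriented matroid may be disconnected \cite[Chapter~8]{BLSWZ}. We move vector fields instead. In each direction $w$ at infinity, the dominant terms of $F$ lie on a proper face of $P$. By (H), there is a vector $y(w)$, continuous in $w$, which makes an acute angle with all their coefficients, and then $\deg F=\deg y$. To compare two such fields we use a single lemma (Lemma~\ref{lem:CB}): if two matrices have the same oriented matroid, then two fields whose sign vectors share a nonzero entry at every point are homotopic. We apply it once to the exponents and once to the coefficients.

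\subsection*{Previous work}
The proof in \cite{Bi1} first extends $F$ to the closed polytope $P$ through the moment map. It deforms this extension into a piecewise linear map on a triangulation of $\partial P$, counts the oriented preimages of a direction, and chooses the direction lexicographically. It concludes with the fact that triangulations are determined by the oriented matroid, and with a further homotopy which removes the monomials that are not vertices. None of these steps occurs in our proof of Theorem~\ref{thm:inv}. The sequel \cite{Bi2} quotes the theorem from \cite{Bi1} and develops consequences of the formulas. Degree theory was applied earlier to positive solutions of sparse systems in \cite{BDG}.

Our tools are classical. Comparing two fields which make an acute angle is the Poincar\'e--Bohl principle, and our terminology is borrowed from Krasnosel'skii's guiding functions \cite{KZ}. The Cauchy--Binet expansion of $\det(M'\Lambda M^T)$, with $\Lambda$ positive diagonal, is the standard way of showing that the Jacobian of a generalized polynomial map does not vanish \cite{CGS,MFR}. It enters the extensions of Birch's theorem to two matrices with the same oriented matroid \cite{MR,MHR}. Here these matrices serve as a homotopy rather than as Jacobians. In Section~\ref{sec:formulas}, composing with the nearest point map is a device from variational inequalities \cite{FP}. The counts of zeros of piecewise linear maps and the Gale translation in that section follow \cite{Bi1}, with some shortcuts for the signs.

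\subsection*{Organization}
Section~\ref{sec:degree} expresses $\deg F$ through a guiding field, and Section~\ref{sec:inv} completes the proof of Theorem~\ref{thm:inv}. Section~\ref{sec:formulas} proves Theorems~\ref{thm:newton}, \ref{thm:viro} and~\ref{thm:gale}. No result of \cite{Bi1} is used.

\section{The degree}\label{sec:degree}

We use the standard properties of the Brouwer degree \cite{Lloyd}. For two continuous maps $f,g\colon S^{n-1}\to\R^n\setminus\{0\}$, we write $f\simeq g$ if they are homotopic in $\R^n\setminus\{0\}$. The degree $\deg f$ is the Brouwer degree at $0$ of any continuous extension of $f$ to the unit ball, and $f\simeq g$ implies $\deg f=\deg g$. For maps defined on $\R^n\setminus\{0\}$, these notations refer to their restrictions to $S^{n-1}$. The linear homotopy shows that
\begin{equation}\label{eq:acute}
\langle f,g\rangle>0\ \text{ on }S^{n-1}\quad\Longrightarrow\quad f\simeq g .
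\end{equation}

For $w\in\R^n$ put
\[
d_i(w)=\max_j\langle a_j,w\rangle-\langle a_i,w\rangle\ge0,\qquad G(w)=\{i:\ d_i(w)=0\}.
\]
So $G(w)$ is the face of $P$ on which $\langle\cdot,w\rangle$ is maximal. It is proper exactly when $w\neq0$. For a facet $\Gamma$ of $P$, let $\psi_\Gamma=\min_{j\notin\Gamma}d_j$. This function is continuous and nonnegative, and
\begin{equation}\label{eq:psi}
\psi_\Gamma(w)>0\quad\Longleftrightarrow\quad G(w)\subset\Gamma .
\end{equation}

\begin{definition}
A \emph{guiding field} of $F$ is a continuous map $y\colon\R^n\setminus\{0\}\to\R^n$ such that $\langle C_i,y(w)\rangle>0$ for all $w\neq0$ and all $i\in G(w)$.
\end{definition}

\begin{proposition}\label{prop:guide}
Assume (H). Then $F$ has a guiding field, $\deg F$ is defined, and $\deg F=\deg y$ for every guiding field $y$.
\end{proposition}

\begin{proof}
Every proper face lies in a facet. Hence, by~\eqref{eq:psi}, $\sum_\Gamma\psi_\Gamma(w)\,y_\Gamma$ is a guiding field, where $\Gamma$ runs over the facets and $y_\Gamma$ is given by (H).

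Let $y$ be any guiding field, and put $c_i(w)=\langle C_i,y(w)\rangle$. The continuous functions $\max(c_i,d_i)$ are positive on $S^{n-1}$. So there are $\delta,K>0$ such that $\max(c_i,d_i)\ge\delta$ and $|c_i|\le K$ on $S^{n-1}$ for all $i$. For $w\in S^{n-1}$ and $R>0$, the number $\langle F(e^{Rw}),y(w)\rangle$ is a positive multiple of
\[
\sum_ic_i(w)\,e^{-Rd_i(w)}\ \ge\ \delta-NKe^{-R\delta}.
\]
Indeed, a term with $i\in G(w)$ is at least $\delta$, and every negative term has $d_i(w)\ge\delta$. The right-hand side is positive for all large $R$. Thus the zeros of $w\mapsto F(e^w)$ are bounded, and $w\mapsto F(e^{Rw})$ is homotopic to $y$ by~\eqref{eq:acute}. The coordinatewise exponential is an orientation preserving diffeomorphism onto $\R^n_{>0}$, so $\deg F=\deg y$.
\end{proof}

\begin{corollary}[Vertex reduction]\label{cor:vertex}
Assume (H), and let $F_V$ be the sum of the terms of $F$ whose exponents are vertices of $P$. Then $F_V$ satisfies (H), and $\deg F_V=\deg F$.
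\end{corollary}

\begin{proof}
The Newton polytope is unchanged. So the vectors $y_G$ and the guiding fields of $F$ also serve for $F_V$.
\end{proof}

\begin{example}
The running example of \cite{Bi1} has a pentagon as its Newton polygon, with coefficients $(3,0)$, $(-3,2)$, $(1,-3)$, $(1,3)$, $(-3,-2)$ at the vertices in counterclockwise order. For the five successive edges one can take $y_\Gamma=(1,2)$, $(-1,-1)$, $(1,0)$, $(-1,1)$, $(1,-2)$. Up to homotopy, the field $\sum_\Gamma\psi_\Gamma y_\Gamma$ runs along the closed polygon through these five points. It goes around the origin twice, so the degree is $2$.
\end{example}

\section{Oriented matroid invariance}\label{sec:inv}

\begin{lemma}\label{lem:CB}
Let $M$ and $M'$ be $n\times N$ matrices of rank $n$, with columns $M_i$ and $M'_i$, whose corresponding maximal minors have the same sign. Let $y,y'\colon S^{n-1}\to\R^n\setminus\{0\}$ be continuous. Suppose that, for every $w\in S^{n-1}$, at least one of the numbers
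\[
p_i(w)=\langle M_i,y(w)\rangle\,\langle M'_i,y'(w)\rangle
\]
is positive. Then $y\simeq y'$.
\end{lemma}

\begin{proof}
Put $p_i^+=\max(p_i,0)$, and for $t\ge0$ consider the $n\times n$ matrix
\[
L_t(w)=\sum_i\big(1+t\,p_i^+(w)\big)\,M'_iM_i^T .
\]
By the Cauchy--Binet formula,
\[
\det L_t(w)=\sum_{|\tau|=n}\det M'^{\tau}\,\det M^\tau\prod_{i\in\tau}\big(1+t\,p_i^+(w)\big)>0 .
\]
So the fields $L_ty$ never vanish, and $L_ty\simeq L_0y$ for every $t$. The matrix $L_0=M'M^T$ is constant, and it can be joined to the identity in $GL_n(\R)$ since its determinant is positive. Hence $L_0y\simeq y$. Finally,
\[
\langle y',L_ty\rangle=\sum_ip_i+t\sum_i(p_i^+)^2 .
\]
The last sum has a positive minimum on $S^{n-1}$. For large $t$, \eqref{eq:acute} therefore gives $y'\simeq L_ty\simeq y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
By Corollary~\ref{cor:vertex}, we may assume that both maps have the index set $V=\{1,\dots,N\}$. If the maximal minors of $C$ all vanish, so do those of $C'$. Each map then has its image in a hyperplane, and both degrees are $0$. So let $C$ and $C'$ have rank $n$. Primes will mark the objects attached to $F'$.

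\emph{Step 1: matching the faces.} The polytopes $P$ and $P'$ have the same facets, as subsets of $V$. Indeed, a proper subset $\Gamma$ of $V$ is a facet of $P$ exactly when, for some $n$-set $\tau$, the determinants $\det A^{\tau,i}$ vanish for $i\in\Gamma$ and have a common nonzero sign for $i\notin\Gamma$. Let $\nu'_\Gamma$ be an outer normal of the facet $\Gamma$ of $P'$, and put
\[
g(w)=\sum_\Gamma\psi_\Gamma(w)\,\nu'_\Gamma\qquad(w\neq0).
\]
By~\eqref{eq:psi}, $g(w)$ is a positive combination of the normals $\nu'_\Gamma$ with $\Gamma\supset G(w)$. These facets have the nonempty intersection $G(w)$, so $\langle a'_i,g(w)\rangle$ is maximal exactly for $i\in G(w)$. That is,
\begin{equation}\label{eq:faces}
G'(g(w))=G(w),
\end{equation}
and in particular $g(w)\neq0$.

\emph{Step 2: the exponents.} Let $M_i=a_i-a_1$ and $M'_i=a'_i-a'_1$. We have $\det M^\tau=\det A^{\{1\}\cup\tau}$ if $1\notin\tau$ and $\det M^\tau=0$ otherwise, and likewise for $M'$. So $M$ and $M'$ are as in Lemma~\ref{lem:CB}. Given $w\neq0$, choose $i$ such that exactly one of the indices $1$ and $i$ belongs to $G(w)$. By~\eqref{eq:faces}, the numbers $\langle M_i,w\rangle$ and $\langle M'_i,g(w)\rangle$ are both positive if $i\in G(w)$, and both negative if $1\in G(w)$. The lemma gives $g\simeq\mathrm{id}$.

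\emph{Step 3: the coefficients.} Let $y$ and $y'$ be guiding fields of $F$ and $F'$. For $i\in G(w)$, the numbers $\langle C_i,y(w)\rangle$ and $\langle C'_i,y'(g(w))\rangle$ are both positive, by~\eqref{eq:faces}. Lemma~\ref{lem:CB}, applied to $C$ and $C'$, gives $y\simeq y'\circ g$, and Step~2 gives $y'\circ g\simeq y'$. By Proposition~\ref{prop:guide}, $\deg F=\deg y=\deg y'=\deg F'$.
\end{proof}

\begin{remark}
Lemma~\ref{lem:CB} only needs the products $\det M^\tau\det M'^{\tau}$ to be nonnegative and not all zero. Hence, in Theorem~\ref{thm:inv}, the assumption on the coefficients can be replaced by the following one: the products $\det C^\tau\det C'^{\tau}$, $\tau\subset V$, are nonnegative and not all zero.
\end{remark}

\section{The three formulas}\label{sec:formulas}

All three formulas come from the following consequence of Proposition~\ref{prop:guide}.

\begin{proposition}\label{prop:face}
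Assume (H). Let $\Pi\colon P\to\R^n$ be a continuous map which sends each proper face $G$ into $\conv(C_i,\ i\in G)$. Then $\Pi$ has no zero on $\partial P$, and its degree at $0$ on the interior of $P$ equals $\deg F$.
\end{proposition}

\begin{proof}
The first claim is immediate from (H). Let $y$ be a guiding field, and let $r(z)$ be the point of $P$ nearest to $z\in\R^n$. The map $r$ is continuous. For $z\notin P$, the point $r(z)$ lies on the face $G(z-r(z))$, and so
\[
\big\langle\Pi(r(z)),\,y(z-r(z))\big\rangle>0 .
\]
Take $z=Rw$ with $w\in S^{n-1}$ and $R>\max_i|a_i|$. Then also $\langle z-r(z),w\rangle>0$, and two applications of~\eqref{eq:acute} give
\[
\Pi(r(Rw))\simeq y(Rw-r(Rw))\simeq y(w).
\]
Thus $\Pi\circ r$ has degree $\deg y=\deg F$ on the ball of radius $R$. All its zeros are in the interior of $P$, where it coincides with $\Pi$. We conclude by excision.
\end{proof}

\subsection{The Newton polytope formula}

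\begin{proof}[Proof of Theorem~\ref{thm:newton}]
A translation of $\A$ changes neither the guiding fields nor the maximal minors of $A$, so we may assume that $0$ is interior to $P$. The cones over the simplices of $T$ then form a complete simplicial fan. Let $\Pi\colon\R^n\to\R^n$ be linear on each of these cones, with $\Pi(a_i)=C_i$ at the vertices of $T$. Proposition~\ref{prop:face} applies to its restriction to $P$. The map $\Pi$ is positively homogeneous and vanishes only at $0$, hence it is proper. So its degree on $\R^n$ at any value, in particular at $u$, equals $\deg F$.

The cone over $\tau\in T$ contains a preimage of $u$ if and only if $u\in\cone(C_i,\ i\in\tau)$. In that case, Carath\'eodory's theorem and the choice of $u$ show that $|\tau|=n$, that $C^\tau$ is invertible, and that the preimage is unique and interior to the cone. The Jacobian determinant of $\Pi$ there is $\det C^\tau/\det(a_i)_{i\in\tau}$. It remains to note that $a_{i_\tau}$ and $0$ are on the same side of the facet containing $\tau$. Replacing the last column of $A^{\tau,i_\tau}$ by $(1,0)$ therefore preserves the sign of its determinant, and turns this determinant into $(-1)^n\det(a_i)_{i\in\tau}$.
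\end{proof}

\subsection{The Viro formula}

\begin{proof}[Proof of Theorem~\ref{thm:viro}]
Apply Proposition~\ref{prop:face} to the map $\Pi$ which is affine on the simplices of $T$, with $\Pi(a_i)=C_i$ at the vertices of $T$. The zeros of $\Pi$ in the relative interior of $\sigma\in T$ correspond to the linear relations among the $C_i$, $i\in\sigma$, with positive coefficients of sum $1$. By (U$_C$), there is no nontrivial relation if $|\sigma|\le n$, and the relations form a line if $|\sigma|=n+1$. So $\Pi$ has one zero inside each positively decorated simplex $\sigma$ and no other zero, and $\widehat C^\sigma$ is invertible for these simplices. On $\sigma$ we have $(1,\Pi(q))=\widehat C^\sigma(A^\sigma)^{-1}(1,q)$. Hence the Jacobian determinant at the zero is $\det\widehat C^\sigma/\det A^\sigma$.
\end{proof}

\subsection{The Gale dual formula}
We need the identity of complementary minors \cite[Section~3.4]{BLSWZ}. If $M$ has full row rank and the columns of $W$ are a basis of $\ker M$, there is $c\ne0$ such that every maximal minor of $M$ satisfies
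\begin{equation}\label{eq:minors}
\det M^\sigma=c\,(-1)^{\sum_{j\in\sigma}j}\det W_S,\qquad S=\{1,\dots,N\}\setminus\sigma .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:gale}]
A positive zero of $F$ gives a point of $\Delta$, so we may assume $\Delta\neq\emptyset$. Write $e=-B^Th$ with $h\in\R^N$. The kernel of $B^T$ consists of the vectors $(\ell(a_i))_i$ with $\ell$ affine. Hence a set $J$ indexes the points $(a_i,h_i)$ on a lower face of their convex hull if and only if $e$ is a combination of the $-B_i$, $i\notin J$, with positive coefficients. By the choice of $e$, this forces $|J|\le n+1$. So the lower faces project onto a triangulation $T$ of $P$, whose $n$-simplices $\sigma$ are the complements of the $k$-sets $S$ with $e\in\cone(-B_i,\ i\in S)$. By definition, $\sigma$ is positively decorated if and only if $S\in V(\Delta)$. The sums in Theorems~\ref{thm:viro} and~\ref{thm:gale} thus have the same index set, and we only have to compare their terms.

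A change of basis of $\ker C$ multiplies all the $\det(D_S;D_i)$ by one constant. Since $\Delta\neq\emptyset$, we may therefore assume $\sum_iD_i=(0,\dots,0,1)$. The first $k$ columns of $D$ then form a basis $W$ of $\ker\widehat C$, and
\[
\det W_S=\det\Big(D_S;\sum_iD_i\Big)=\sum_{i\notin S}\det(D_S;D_i).
\]
The vector $(\det(D_S;D_i))_i$ lies in $\ker C$ and vanishes on $S$. For $S\in V(\Delta)$, it is therefore a multiple of the positive relation on $\sigma$, and $\sign\det W_S=\sign\det(D_S;D_{i_S})$. Now multiply the identities~\eqref{eq:minors} for $(A,B)$ and for $(\widehat C,W)$. The alternating signs cancel, so $\det A^\sigma\det\widehat C^\sigma$ and $\det B_S\det W_S$ differ by a nonzero factor independent of $\sigma$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bi1} F.~Bihan, \emph{Topological degree of fewnomial maps}, arXiv:2610.29808 (2026); also listed as \emph{Topological degree of sparse polynomial maps}.

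\bibitem{Bi2} F.~Bihan, \emph{Descartes' rule of signs for the topological degree}, arXiv:2611.34336 (2026).

\bibitem{BDG} F.~Bihan, A.~Dickenstein and M.~Giaroli, \emph{Sign conditions for the existence of at least one positive solution of a sparse polynomial system}, Adv. Math. \textbf{375} (2020), 107412.

\bibitem{BSS} F.~Bihan, F.~Santos and P.-J.~Spaenlehauer, \emph{A polyhedral method for sparse systems with many positive solutions}, SIAM J. Appl. Algebra Geom. \textbf{2} (2018), 620--645.

\bibitem{BLSWZ} A.~Bj\"orner, M.~Las Vergnas, B.~Sturmfels, N.~White and G.~M.~Ziegler, \emph{Oriented matroids}, 2nd ed., Cambridge University Press, 1999.

\bibitem{CGS} G.~Craciun, L.~D.~Garc\'ia-Puente and F.~Sottile, \emph{Some geometrical aspects of control points for toric patches}, Mathematical Methods for Curves and Surfaces, Lecture Notes in Comput. Sci. 5862, Springer, 2010, 111--135.

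\bibitem{FP} F.~Facchinei and J.-S.~Pang, \emph{Finite-dimensional variational inequalities and complementarity problems}, vol.~I, Springer, 2003.

\bibitem{KZ} M.~A.~Krasnosel'skii and P.~P.~Zabreiko, \emph{Geometrical methods of nonlinear analysis}, Springer, 1984.

\bibitem{Lloyd} N.~G.~Lloyd, \emph{Degree theory}, Cambridge University Press, 1978.

\bibitem{MFR} S.~M\"uller, E.~Feliu, G.~Regensburger, C.~Conradi, A.~Shiu and A.~Dickenstein, \emph{Sign conditions for injectivity of generalized polynomial maps with applications to chemical reaction networks and real algebraic geometry}, Found. Comput. Math. \textbf{16} (2016), 69--97.

\bibitem{MHR} S.~M\"uller, J.~Hofbauer and G.~Regensburger, \emph{On the bijectivity of families of exponential/generalized polynomial maps}, SIAM J. Appl. Algebra Geom. \textbf{3} (2019), 412--438.

\bibitem{MR} S.~M\"uller and G.~Regensburger, \emph{Generalized mass action systems: complex balancing equilibria and sign vectors of the stoichiometric and kinetic-order subspaces}, SIAM J. Appl. Math. \textbf{72} (2012), 1926--1947.

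\end{thebibliography}

\end{document}
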